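\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hI}{\hat I}
\newcommand{\hY}{\hat Y}
\newcommand{\hN}{\hat N}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Gatheral's conjecture with leverage]{Gatheral's conjecture in lognormal volatility models with leverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare options on integrated variance in a stochastic volatility model and in the local volatility model with the same European option prices. Gatheral conjectured that local volatility gives the lower price for every convex payoff. We prove that in lognormal models with leverage this fails at every maturity and for all parameter values: every call with a sufficiently large strike is strictly more expensive under local volatility, and we find the order of the difference. The result covers the SABR, Bergomi and rough Bergomi models with any correlation in $(-1,0)$. For the SABR model with correlation in $(-1,0]$ we show that the conjecture holds if and only if the correlation is zero.
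\end{abstract}

\maketitle

\section{Introduction}

We compare the prices of options on variance in a stochastic volatility model and in its local volatility projection,
\begin{equation}\label{eq:models}
dS_t=S_t\sqrt{v_t}\,dW_t,\qquad
d\hat S_t=\hat S_t\sqrt{\hat v_t}\,d\hat W_t,\qquad
\hat v_t=\E[v_t\,|\,S_t=s]\big|_{s=\hat S_t}.
\end{equation}
The two prices have the same one-dimensional marginals \cite{Dup94,Gyo86,BS13}. The integrated variances $I_T=\int_0^Tv_t\,dt$ and $\hI_T=\int_0^T\hat v_t\,dt$ have the same mean, and by Jensen's inequality $\hat v_t$ is smaller than $v_t$ in convex order for each $t$. Gatheral's conjecture \cite[p.~155]{Gat06}, in the form given in \cite{BFS11}, is that this order survives integration in time:
\begin{equation}\label{eq:conj}
\E[\Phi(\hI_T)]\le \E[\Phi(I_T)]\quad\text{for all convex }\Phi .
\end{equation}
It is false in general, by the specially constructed examples of \cite{BFS11}. The question left open is whether \eqref{eq:conj} holds in the models that are in common use.

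We answer this question for the models in which the log-variance is driven by a Gaussian Volterra process that is negatively, but not perfectly, correlated with the price. They include the lognormal SABR model \cite{HKLW02}, the multi-factor and mixed Bergomi models \cite{Ber16} and the rough Bergomi model \cite{BFG16}. In each of them, and for \emph{every} $T>0$, we prove that
\begin{equation}\label{eq:main}
\E\big[(\hI_T-K)^+\big]-\E\big[(I_T-K)^+\big]=K^{1/2+o(1)}\,\Prob(I_T>K),\qquad K\to\infty ,
\end{equation}
see Theorem \ref{thm:main}. In particular the left-hand side is positive for all large $K$. Thus any amount of leverage destroys \eqref{eq:conj}, whatever the maturity and the other parameters. The failure is not confined to the tails: any fixed smooth payoff with $\Phi''>0$ violates \eqref{eq:conj}, after normalization, once the level of the variance is high enough (Theorem \ref{thm:level}). For the SABR model we also prove that \eqref{eq:conj} holds at zero correlation, so that zero is the exact threshold (Theorem \ref{thm:sabr}).

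\medskip

The closest results are recent. Lucic \cite{Luc26a} proves the reverse of \eqref{eq:conj} in the Heston model with correlation $\rho=-1$, using a pathwise identity specific to that case. Al\`os, Bur\'es and Lucic \cite{ABL26} refute \eqref{eq:conj} for sufficiently short maturities, under regularity assumptions, in two situations. The first is that of rough models with Hurst index $H<1/2$ and $\rho^2>(2H+3)/4$. The second is that of Markovian models, among them SABR, with $|\rho|=1$ and a condition on the coefficients. In the positive direction, Lucic \cite{Luc26b} gives a sufficient condition for \eqref{eq:conj} when $\rho=0$ and verifies it for the Heston model. We use this condition in Section \ref{sec:examples}. These works do not decide the lognormal models at moderate correlation, or at a prescribed maturity. The related question for the VIX is studied in \cite{AG20}.

\medskip

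Our argument starts from the two decompositions
\[
-2\log S_T=I_T+N_T,\qquad -2\log\hat S_T=\hI_T+\hN_T,
\]
where $S_0=\hat S_0=1$ and $N$, $\hN$ are martingales. The left-hand sides have the same law, so it is enough to compare the martingale terms on the events where these variables are near a large value $K$. In the stochastic volatility model, leverage gives $N_T$ a positive conditional mean of order about $\sqrt K$. In the local volatility model we show that the conditional mean of $\hN_T$ is smaller than any power of $K$. For this we express it, as in the time reversal of diffusions \cite{HP86,MNS89}, through the one-dimensional marginals. These can be estimated in the original model, where the log-price is Gaussian given the volatility factors. No asymptotics of the local volatility surface are needed.

\medskip

Section \ref{sec:framework} introduces the two models. Section \ref{sec:ibp} contains two integration by parts formulae, one for each model, and Section \ref{sec:tails} the estimates on the tail of $I_T$. The comparison theorems are proved in Section \ref{sec:comparison}. In Section \ref{sec:examples} we apply them to the Bergomi and SABR models and point out the cases that remain open.

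\section{The framework}\label{sec:framework}

\subsection{The stochastic volatility model}

Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion and $B^\perp$ an independent real Brownian motion. For $\rho\in\RR^d$ with $|\rho|<1$ set $\bar\rho=\sqrt{1-|\rho|^2}$ and $W=\rho\cdot B+\bar\rho B^\perp$. Given $k\in L^2([0,T];\RR^d)$ and $f:[0,T]\times\RR\to\RR$, we define
\[
G_t=\int_0^tk(t-s)\cdot dB_s,\qquad v_t=e^{f(t,G_t)},\qquad I_t=\int_0^tv_s\,ds .
\]
Throughout we assume that, for some $H\in(0,1]$ and $c_0,C_0>0$,
\begin{itemize}
\item[A1)] $\E[(G_t-G_s)^2]\le C_0|t-s|^{2H}$;
\item[A2)] $f(t,\cdot)$ is smooth and convex, $\partial_xf\ge c_0$, each derivative $\partial_x^nf$ with $n\ge1$ is bounded on $[0,T]\times\RR$, and $|f(t,x)-f(s,x)|\le C_0|t-s|^H$.
\end{itemize}
We take the continuous version of $G$. In the basic lognormal case $f(t,x)-x$ depends on $t$ only.

\begin{definition}
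The model \emph{has leverage} if, for some $a>0$,
\begin{itemize}
\item[A3)] $\ell:=-\rho\cdot k\ge0$, and $g(t):=\int_0^t\ell(s)\,ds\ge c_0t^a$ for $t\in[0,T]$.
\end{itemize}
\end{definition}

Condition A3) is assumed in Sections \ref{sec:ibp}--\ref{sec:comparison}, but not in the present one. The letters $c,C$ denote positive constants that depend on the model and on $T$, and $\|\cdot\|_q$ is the norm of $L^q(\Prob)$. We write $\E[X;F]$ for $\E[X\ind_F]$.

Let $S$ be given by \eqref{eq:models} with $S_0=1$. We work with
\[
Y_t:=-2\log S_t=I_t+N_t,\qquad N_t:=-2\int_0^t\sqrt{v_s}\,dW_s,\qquad\langle N\rangle_t=4I_t .
\]
Given $B$, the integral $\int\sqrt v\,dB^\perp$ is a Brownian motion run with the known clock $I$. Hence, as in the mixing formula of \cite{RT97}, for each $t>0$ we have
\begin{equation}\label{eq:mix}
Y_t=I_t+A_t+b_tZ,\qquad A_t:=-2\int_0^t\sqrt{v_s}\,\rho\cdot dB_s,\qquad b_t:=2\bar\rho\sqrt{I_t},
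\end{equation}
where $Z=Z_t$ is a standard normal variable independent of $B$.

\subsection{The local volatility model}

Let $\mathfrak n$ be the standard normal density. For $t>0$ set
\[
p(t,y)=\E\Big[\frac1{b_t}\,\mathfrak n\Big(\frac{y-I_t-A_t}{b_t}\Big)\Big],\qquad
m(t,y)=\E\Big[\frac{v_t}{b_t}\,\mathfrak n\Big(\frac{y-I_t-A_t}{b_t}\Big)\Big],
\]
and
\[
\lambda:=\frac mp,\qquad \beta:=\frac{\partial_ym}{p}.
\]
By \eqref{eq:mix}, $p(t,\cdot)$ is the density of $Y_t$ and $\lambda(t,Y_t)=\E[v_t\,|\,Y_t]$.

\begin{lemma}\label{lemma:regularity}
The function $\lambda$ is positive and locally H\"older continuous on $(0,T]\times\RR$, and locally Lipschitz in $y$, locally uniformly in $t$. For each $t_0\in(0,T)$ we have $\sup_{t_0\le t\le T}\|\beta(t,Y_t)\|_2<\infty$.
\end{lemma}

\begin{proof}
We have $|f(t,x)|\le C(1+|x|)$, and $\sup_t|G_t|$ has Gaussian tails. So $\sup_tv_t$ and $\sup_t1/v_t$ have moments of all orders. By A1) and A2), the maps $t\mapsto v_t,I_t,A_t,1/b_t$ are then bounded and H\"older continuous from $[t_0,T]$ into every $L^q$. The functions $\mathfrak n(x)$, $\mathfrak n'(x)$ and $x\mathfrak n'(x)$ are bounded. Thus $p$ and $m$ are H\"older continuous on $[t_0,T]\times\RR$, with bounded continuous $y$-derivatives. Both are positive, which gives the claims on $\lambda$. Differentiating $m$ gives $\beta(t,Y_t)=-\E[v_tZ/b_t\,|\,Y_t]$, and the last claim follows.
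\end{proof}

Since $\E[I_T]<\infty$, the mimicking theorem \cite[Corollary 3.7]{BS13} provides a continuous weak solution on $[0,T]$ of
\begin{equation}\label{eq:LV}
\hY_t=\hI_t+\hN_t,\qquad \hI_t=\int_0^t\lambda(s,\hY_s)\,ds,\qquad \hN_t=-2\int_0^t\sqrt{\lambda(s,\hY_s)}\,d\hat W_s ,
\end{equation}
such that $\hY_t$ and $Y_t$ have the same law for every $t$. By Lemma \ref{lemma:regularity}, pathwise uniqueness holds on each interval $[t_0,T]$, so this solution is unique in law. The local volatility price in \eqref{eq:models} is $\hat S=e^{-\hY/2}$. We use the symbols $\Prob$ and $\E$ for both models.

Let $\sigma_t^2=\Var(G_t)=\int_0^t|k(s)|^2ds$. Jensen's inequality gives
\[
\|\lambda(t,\hY_t)\|_q\le\|v_t\|_q\le Ce^{Cq\sigma_t^2}.
\]
By the Minkowski and Burkholder--Davis--Gundy inequalities,
\begin{equation}\label{eq:moments}
\|I_t\|_q+\|\hI_t\|_q+\|N_t\|_q+\|\hN_t\|_q\le Cq\,e^{Cq\sigma_t^2},\qquad q\ge2,\ t\in[0,T].
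\end{equation}

\section{Integration by parts formulae}\label{sec:ibp}

In this section $t_0\in(0,T)$ is fixed and constants may depend on it.

The first formula says that the drift acquired by $\hN$ under time reversal is determined by $\beta$. It is of the type proved in \cite{HP86,MNS89}. We give a direct proof because we have no growth bound on $\lambda$.

\begin{lemma}\label{lemma:reversal}
Let $\varphi$ be a Borel function with $\varphi(Y_T)\in L^2$. Then
\[
\E\big[\varphi(\hY_T)(\hN_T-\hN_{t_0})\big]=-4\int_{t_0}^T\E\big[\varphi(\hY_T)\,\beta(t,\hY_t)\big]\,dt .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:regularity}, both sides are continuous in $\varphi$ for the $L^2$ norm of the law of $Y_T$. So we may take $\varphi\in C_c^\infty(\RR)$. There is a bounded $u\in C^{1,2}([t_0,T]\times\RR)$ with
\[
\partial_tu+\lambda\,(\partial_yu+2\partial_y^2u)=0,\qquad u(T,\cdot)=\varphi .
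\]
Indeed, for large $n$ the same problem on $[t_0,T]\times[-n,n]$ with zero lateral data has a classical solution, bounded by $\sup|\varphi|$. By the local Schauder estimates a subsequence of these solutions converges in $C^{1,2}$ on compact sets, see \cite[Theorems IV.5.2 and IV.10.1]{LSU68}.

By It\^o's formula $U_t=u(t,\hY_t)$ is a bounded martingale on $[t_0,T]$, with $dU=\partial_yu\,d\hN$ and $U_T=\varphi(\hY_T)$. Hence
\[
\E\big[U_T(\hN_T-\hN_{t_0})\big]=4\,\E\int_{t_0}^T(\lambda\,\partial_yu)(t,\hY_t)\,dt=4\int_{t_0}^T\!\!\int_\RR m\,\partial_yu\,dy\,dt .
\]
The integrals converge absolutely by the Kunita--Watanabe inequality. For almost every $t$, the functions $mu$ and $\partial_y(mu)$ are therefore both integrable in $y$, so that $\int\partial_y(mu)\,dy=0$. The last expression thus equals
\[
-4\int_{t_0}^T\!\!\int_\RR u\,\partial_ym\,dy\,dt=-4\int_{t_0}^T\E\big[U_t\,\beta(t,\hY_t)\big]\,dt ,
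\]
and we may replace $U_t$ by $U_T$.
\end{proof}

The expression for $\beta$ in the proof of Lemma \ref{lemma:regularity} uses only the noise $B^\perp$, as in \cite{BDFP23}. It has size $\sqrt{v_t}$, which is too large for our purpose. We need a bound in the following class.

\begin{definition}
A random variable $X$ is \emph{moderate} if $\|X\|_q\le Cq^C$ for some $C$ and all $q\ge2$. A family is \emph{uniformly moderate} if one $C$ serves for all its members.
\end{definition}

Sums and products of moderate variables, and positive powers of their absolute values, are moderate. Markov's inequality, with $q$ a small power of $x$, shows that a moderate $X$ satisfies
\begin{equation}\label{eq:modtail}
\Prob(|X|>x)\le \exp(-x^c)\quad\text{for all large }x .
\end{equation}
Set $\alpha_s=\partial_xf(s,G_s)\,g(s)$, which is a bounded process, and
\[
J_t=\int_0^t\alpha_sv_s\,ds,\qquad
\Lambda_t=\int_0^t\partial_xf(r,G_r)\,v_r\int_0^r\ell(r-s)\sqrt{v_s}\,ds\,dr .
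\]

\begin{lemma}\label{lemma:moderate}
Let $M_t=\int_0^t\psi_s\sqrt{v_s}\,\rho\cdot dB_s$, where $\psi$ is bounded and predictable. Then $J_t>0$ and $\Lambda_t>0$ for $t\in[t_0,T]$, and the variables
\[
\frac1{I_t},\qquad\frac{v_t}{I_t},\qquad\frac{I_t}{J_t},\qquad\frac{I_t^{3/2}}{\Lambda_t},\qquad\frac{M_t}{\sqrt{I_t}},\qquad t\in[t_0,T],
\]
are uniformly moderate.
\end{lemma}

\begin{proof}
Let $R$ be one plus the H\"older seminorm of $G$ of order $H/2$ on $[0,T]$. It is finite by Kolmogorov's criterion and moderate by Fernique's theorem. Put $\delta=\min(t_0,R^{-2/H})$, so that $1/\delta$ is moderate.

Let $v^*=\max_{[0,t]}v\ge v_0$, and choose an interval of length $\delta$ in $[0,t]$ containing a point where the maximum is attained. By A2), $\log v$ oscillates by at most $C$ on this interval, so $v\ge cv^*$ there. Restrict the integrals to this interval and recall that $\ell\ge0$ and that $g$ is nondecreasing. We obtain
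\[
c\,\delta v^*\le I_t\le Tv^*,\qquad J_t\ge c\,v^*\!\int_0^\delta g(s)\,ds,\qquad \Lambda_t\ge c\,(v^*)^{3/2}\!\int_0^\delta g(s)\,ds .
\]
Since $\int_0^\delta g\ge c\,\delta^{a+1}$ by A3), this settles the first four variables.

For the last one we use the method of mixtures \cite{PKL04}. Integrate the inequality $\E[\exp(xM_t-x^2\langle M\rangle_t/2)]\le1$ against $\mathfrak n(x)\,dx$. This shows that
\[
\Xi:=(1+\langle M\rangle_t)^{-1/2}\exp\Big\{\frac{M_t^2}{2(1+\langle M\rangle_t)}\Big\}
\]
has mean at most one, so $\log^+\Xi$ is moderate. As $\langle M\rangle_t\le CI_t\le Ce^{CR}$, we get
\[
\frac{M_t^2}{I_t}\le\Big(\frac1{I_t}+C\Big)\big(2\log^+\Xi+CR\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:beta}
The variables $\beta(t,Y_t)$, $t\in[t_0,T]$, are uniformly moderate. The same constant serves for all the models with variance $Lv$, $L>0$.
\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation, writing $v=v_t$, $I=I_t$ and so on. We use Malliavin calculus on the Gaussian space of the pair $(B,Z)$ in \eqref{eq:mix}, see \cite[Chapter 1]{Nua06}. Let $D$ be the derivative along the shift $B_s\mapsto B_s-\epsilon\rho s$, let $\partial$ be the derivative in $Z$, and set $\zeta=-\rho\cdot B_T$. Then
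\[
\E[DF]=\E[\zeta F],\qquad \E[\partial F]=\E[ZF].
\]
The variables below have Malliavin derivatives of all orders in every $L^q$, and $1/b$ has all moments, so these rules apply to them.

We have $DG_s=g(s)$ and $Dv_s=\alpha_sv_s$, and $D\alpha_s=\partial_x^2f(s,G_s)g(s)^2$ is bounded. Hence
\[
DI=J,\qquad |DI|+|D^2I|\le CI,\qquad |Db|+|D^2b|\le C\sqrt I .
\]
Differentiating the It\^o integral $A$ gives
\begin{align*}
DA&=-\int_0^t\alpha_s\sqrt{v_s}\,\rho\cdot dB_s+2|\rho|^2\int_0^t\sqrt{v_s}\,ds,\\
D^2A&=-\int_0^t\big(D\alpha_s+\tfrac12\alpha_s^2\big)\sqrt{v_s}\,\rho\cdot dB_s+2|\rho|^2\int_0^t\alpha_s\sqrt{v_s}\,ds .
\end{align*}
The Lebesgue integrals are bounded by $C\sqrt I$. By Lemma \ref{lemma:moderate},
\[
Q:=1+|\zeta|+|Z|+\frac vI+\frac IJ+\frac{|DA|+|D^2A|}{\sqrt I}
\]
is moderate, uniformly in $t$. From \eqref{eq:mix},
\[
\partial Y=b,\qquad \partial DY=Db,\qquad |DY-J|\le CQ\sqrt I,\qquad |D^2Y|\le CI+CQ\sqrt I .
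\]
Put $\Gamma=(DY)^2+b^2$. Then $\sqrt I\le C\sqrt\Gamma$, and
\[
I\le QJ\le Q\big(|DY|+CQ\sqrt I\big)\le CQ^2\sqrt\Gamma .
\]
Consequently
\begin{equation}\label{eq:Gamma}
v\le CQ^3\sqrt\Gamma,\qquad |D^2Y|+|Db|\le CQ^2\sqrt\Gamma .
\end{equation}

For $\varphi\in C_c^\infty(\RR)$ we have
\[
v\,\varphi'(Y)=\frac{v\,DY}{\Gamma}\,D\big(\varphi(Y)\big)+\frac{v\,b}{\Gamma}\,\partial\big(\varphi(Y)\big).
\]
Integrating by parts, $\E[v\varphi'(Y)]=\E[\varphi(Y)w]$ with
\[
w=\frac v\Gamma\big[(\zeta-\alpha_t)DY+Zb-D^2Y\big]+\frac{2v\,DY}{\Gamma^2}\big[DY\,D^2Y+2b\,Db\big].
\]
By \eqref{eq:Gamma},
\[
|w|\le\frac v{\sqrt\Gamma}\big(|\zeta|+|\alpha_t|+|Z|\big)+\frac v\Gamma\big(3|D^2Y|+2|Db|\big)\le CQ^5 .
\]
On the other hand $\E[v\varphi'(Y)]=\int m\varphi'\,dy=-\E[\varphi(Y)\beta(t,Y)]$. Thus $\beta(t,Y)=-\E[w\,|\,Y]$, and $\|\beta(t,Y)\|_q\le C\|Q^5\|_q$.

Replacing $v$ by $Lv$ adds $\log L$ to $f$. This leaves $Q$ unchanged. It also leaves unchanged the constants in the bound on $w$, which depend only on $\rho$, $T$, $g$ and the $x$-derivatives of $f$.
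\end{proof}

The last formula of this section measures the effect of leverage.

\begin{lemma}\label{lemma:leverage}
If $\chi\in C^1(\RR)$ and $\chi'$ has polynomial growth, then
\[
\E[\chi(I_T)N_T]=2\,\E[\chi'(I_T)\Lambda_T].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mix} we may replace $N_T$ by $A_T$. The Malliavin derivative of $I_T$ with respect to $B$ at time $s$ is $\int_s^T\partial_xf(r,G_r)v_r\,k(r-s)\,dr$. Its scalar product in $L^2([0,T];\RR^d)$ with the integrand $-2\sqrt{v_s}\,\rho$ of $A_T$ equals $2\Lambda_T$. The claim is then the duality between the derivative and the It\^o integral.
\end{proof}

\section{The tail of the integrated variance}\label{sec:tails}

Denote $\pi(K)=\Prob(I_T>K)$.

\begin{lemma}\label{lemma:tail}
For $x$ large enough, the function $\Psi(x)=-\log\pi(e^x)$ is finite and locally Lipschitz, and $cx\le\Psi'(x)\le Cx$ almost everywhere.
\end{lemma}

\begin{proof}
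By Jensen's inequality and the convexity of $f(t,\cdot)$,
\[
\log I_T\ge-C+\frac1T\int_0^T\partial_xf(t,0)\,G_t\,dt .
\]
The integral is a non-degenerate Gaussian variable, since its covariance with $-\rho\cdot B_T$ is $\int_0^T\partial_xf(t,0)g(t)\,dt>0$. Hence $\pi(K)>0$ for all $K$.

Let $\mathcal N$ be the standard normal distribution function and set
\[
z(x)=\mathcal N^{-1}\big(\Prob(\log I_T\le x)\big),
\]
which is finite for large $x$. The functional $\omega\mapsto\log\int_0^Te^{f(t,\omega_t)}dt$ is continuous and convex on $C[0,T]$. Ehrhard's inequality states that, for a centered Gaussian measure $\gamma$, the map $F\mapsto\mathcal N^{-1}(\gamma(F))$ is concave under Minkowski combinations of convex sets, see \cite{Ehr83} and \cite[Section 4.2]{Bog98}. Applied to the sublevel sets of our functional, it shows that $z$ is concave.

Markov's inequality and \eqref{eq:moments}, with $q$ a small multiple of $x$, give $\pi(e^x)\le e^{-cx^2}$ for large $x$. So $z(x)\ge cx$ for large $x$. By concavity, $c\le z'\le C$ and $cx\le z(x)\le Cx$ for large $x$. Finally,
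\[
\Psi'=z'\,\frac{\mathfrak n(z)}{1-\mathcal N(z)},
\]
and the last ratio lies between $z$ and $2z$ when $z\ge1$.
\end{proof}

Integrating these bounds we find a constant $C_1$ such that, for all large $K$,
\begin{align}
\pi(K)&\ge\exp(-C_1\log^2K),\label{eq:pi1}\\
\pi(K-K^{3/4})&\le2\pi(K),\label{eq:pi2}\\
\pi(K)-\pi(K+1)&\ge\pi(K)/K.\label{eq:pi3}
\end{align}

\begin{definition}
A function $r(K)$ is \emph{negligible} if $|r(K)|\le\pi(K)\exp(-c\log^2K)$ for some $c>0$ and all large $K$.
\end{definition}

For each $\varepsilon>0$, the function $\pi(K^{1+\varepsilon})$ is negligible by Lemma \ref{lemma:tail}, and $\exp(-cK^\varepsilon)$ is negligible by \eqref{eq:pi1}. A negligible function remains so after multiplication by a power of $K$. Moreover, if $\Prob(F_K)$ is negligible and $X$ has all moments, then $\E[|X|;F_K]$ is negligible. This follows from \eqref{eq:pi1} and the bound $\E[|X|;F_K]\le\|X\|_q\Prob(F_K)^{1-1/q}$ with $q$ fixed and large.

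\begin{lemma}\label{lemma:deviations}
We have $\Prob(Y_T>K)\le3\pi(K)$ for all large $K$. If $0<\varepsilon<1/5$ and $\Delta=K^{1/2+\varepsilon}$, then $\Prob(|N_T|>\Delta)$ and $\Prob(|\hN_T|>\Delta)$ are negligible.
\end{lemma}

\begin{proof}
Put $y=K^{1+\varepsilon}$. The exponential inequality for continuous martingales gives
\[
\Prob(|N_T|>\Delta)\le\Prob(I_T>y)+2e^{-\Delta^2/(8y)}=\Prob(I_T>y)+2e^{-K^\varepsilon/8},
\]
which is negligible. By \eqref{eq:pi2},
\[
\Prob(Y_T>K)\le\pi(K-\Delta)+\Prob(|N_T|>\Delta)\le3\pi(K)
\]
for large $K$. The exponential inequality also holds for $(\hI,\hN)$, so it remains to see that $\Prob(\hI_T>y)$ is negligible. We have
\[
\Prob(\hI_T>y)\le\Prob(\hY_T>y/2)+\Prob\big(\hI_T>y,\ \hN_T<-\hI_T/2\big)\le3\pi(y/2)+e^{-y/32},
\]
where the last term comes from $\E[\exp(-\hN_T/8-\hI_T/32)]\le1$. Both terms are negligible.
\end{proof}

\section{Comparison theorems}\label{sec:comparison}

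\subsection{Calls with large strikes}

We compare the call on $Y_T$ with the call on the integrated variance, first in one model and then in the other.

\begin{lemma}\label{lemma:SV}
Let $0<\varepsilon<1$. For all large $K$,
\[
\E[(Y_T-K)^+]\ge\E[(I_T-K)^+]+K^{1/2-\varepsilon}\pi(K).
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\min\{(x-K)^+,1\}$ and $F=\{K<I_T\le K+1\}$. For large $K$ the law of $I_T$ has no atom at $K$ or $K+1$, by Lemma \ref{lemma:tail}. So Lemma \ref{lemma:leverage} extends to $\chi$ by approximation. Since
\[
(Y_T-K)^+\ge(Y_T-K)\chi(I_T)\ge(I_T-K)^+-\ind_F+\chi(I_T)N_T ,
\]
we obtain
\[
\E[(Y_T-K)^+]-\E[(I_T-K)^+]\ge\E[2\Lambda_T-1;F].
\]
Let $F'=\{I_T^{3/2}/\Lambda_T>K^{\varepsilon/2}\}$. Its probability is negligible by Lemma \ref{lemma:moderate} and \eqref{eq:modtail}. On $F\setminus F'$ we have $2\Lambda_T-1\ge K^{(3-\varepsilon)/2}$, and $2\Lambda_T-1\ge-1$ everywhere. By \eqref{eq:pi3},
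\[
\E[2\Lambda_T-1;F]\ge K^{(3-\varepsilon)/2}\Big(\frac{\pi(K)}K-\Prob(F')\Big)-\Prob(F'),
\]
which exceeds $K^{1/2-\varepsilon}\pi(K)$ for large $K$.
\end{proof}

\begin{lemma}\label{lemma:LV}
Let $\varepsilon>0$. For all large $K$,
\[
\big|\E[\hN_T;\hY_T>K]\big|\le K^\varepsilon\pi(K).
\]
\end{lemma}

\begin{proof}
Let $F=\{\hY_T>K\}$, so that $\Prob(F)\le3\pi(K)$ by Lemma \ref{lemma:deviations}. Put $\eta=\varepsilon/2$ and $q=(4C_1/\eta)\log K$, with $C_1$ from \eqref{eq:pi1}. Since $\sigma_t\to0$ as $t\to0$, the bound \eqref{eq:moments} allows us to fix $t_0\in(0,T)$, independent of $K$, such that $\|\hN_{t_0}\|_q\le K^{\eta/2}$ for all large $K$. Splitting according to whether $|\hN_{t_0}|$ exceeds $K^\eta$, we get
\begin{align*}
\E\big[|\hN_{t_0}|;F\big]&\le K^\eta\,\Prob(F)+K^\eta\big(K^{-\eta}\|\hN_{t_0}\|_q\big)^q\\
&\le3K^\eta\pi(K)+K^\eta e^{-2C_1\log^2K}\le4K^\eta\pi(K).
\end{align*}
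On $[t_0,T]$ we apply Lemma \ref{lemma:reversal} with $\varphi=\ind_{(K,\infty)}$, and then H\"older's inequality with exponent $r=\log^2K$. Recall that $\hY_t$ has the law of $Y_t$. By Lemma \ref{lemma:beta},
\[
\big|\E[\hN_T-\hN_{t_0};F]\big|\le4\int_{t_0}^T\|\beta(t,Y_t)\|_r\,\Prob(F)^{1-1/r}dt\le Cr^C\,\pi(K)^{1-1/r}.
\]
By \eqref{eq:pi1} we have $\pi(K)^{-1/r}\le e^{C_1}$. So this term is at most $\pi(K)$ times a power of $\log K$, and the claim follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume A1), A2) and A3). For every $\varepsilon>0$ and all sufficiently large $K$,
\[
K^{1/2-\varepsilon}\,\Prob(I_T>K)\le\E\big[(\hI_T-K)^+\big]-\E\big[(I_T-K)^+\big]\le K^{1/2+\varepsilon}\,\Prob(I_T>K).
\]
In particular \eqref{eq:conj} is false. Moreover $\E[\hI_T^{\,r}]>\E[I_T^r]$ for all sufficiently large $r$.
\end{theorem}

\begin{proof}
Denote the difference of the two call prices by $\mathcal D(K)$, and let $0<\varepsilon<1/5$. We have
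\[
(\hI_T-K)^+\ge(\hI_T-K)\ind_{\{\hY_T>K\}}=(\hY_T-K)^+-\hN_T\ind_{\{\hY_T>K\}} .
\]
Since $\hY_T$ and $Y_T$ have the same law, Lemmas \ref{lemma:SV} and \ref{lemma:LV} give
\[
\mathcal D(K)\ge\big(K^{1/2-\varepsilon}-K^\varepsilon\big)\pi(K)\ge\tfrac12K^{1/2-\varepsilon}\pi(K)
\]
for large $K$. For the upper bound let $\Delta=K^{1/2+\varepsilon}$. Then
\begin{align*}
(\hI_T-K)^+&\le(\hY_T-K+\Delta)^++|\hN_T|\ind_{\{|\hN_T|>\Delta\}},\\
(Y_T-K+\Delta)^+&\le(I_T-K+2\Delta)^++|N_T|\ind_{\{|N_T|>\Delta\}} .
\end{align*}
The last terms have negligible expectation by Lemma \ref{lemma:deviations}. So $\mathcal D(K)$ is at most $2\Delta\,\pi(K-2\Delta)$ plus a negligible term, and \eqref{eq:pi2} gives $\mathcal D(K)\le5K^{1/2+\varepsilon}\pi(K)$ for large $K$. As $\varepsilon$ is arbitrary, both bounds are proved.

Finally, for $r\ge2$,
\[
\E[\hI_T^{\,r}]-\E[I_T^r]=r(r-1)\int_0^\infty K^{r-2}\,\mathcal D(K)\,dK .
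\]
The function $\mathcal D$ is bounded, and it is positive on some half-line $[K_0,\infty)$. For large $r$ the integral over $[K_0+1,K_0+2]$ outweighs the one over $[0,K_0]$.
\end{proof}

\begin{remark}
By Lemma \ref{lemma:tail}, $\E[(I_T-K)^+]=K^{1+o(1)}\pi(K)$. The relative excess of the local volatility price is therefore $K^{-1/2+o(1)}$. We have not estimated the strike at which the excess sets in, and it may lie well beyond the traded range.
\end{remark}

\subsection{Fixed payoffs at a high level of variance}

For $L\ge1$ consider the model with variance $Lv$, whose integrated variance is $LI_T$. Let $\hY^L=\hI^L+\hN^L$ be its local volatility projection \eqref{eq:LV}. The same rescaling is used in \cite[Theorem 2.1]{Luc26b} to study the shape of the local volatility.

\begin{theorem}\label{thm:level}
Assume A1), A2) and A3). Let $\Phi\in C^2(\RR)$, with $\Phi''$ of polynomial growth. Then
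\[
\lim_{L\to\infty}\sqrt L\,\Big(\E\big[\Phi(\hI^L_T/L)\big]-\E\big[\Phi(I_T)\big]\Big)=2\,\E\big[\Phi''(I_T)\Lambda_T\big].
\]
The limit is positive if $\Phi''>0$ on $(0,\infty)$. In particular $\Var(\hI^L_T)>\Var(LI_T)$ for all large $L$.
\end{theorem}

\begin{proof}
Put $\epsilon=L^{-1/2}$, $\hat\imath=\hI^L_T/L$, $\hat n_t=\epsilon\hN^L_t$ and $\hat y=\hat\imath+\epsilon\hat n_T$. The argument leading to \eqref{eq:moments} shows that each moment of $\hat\imath$ and $\hat n_T$ is bounded uniformly in $L$. Also $\hat y$ has the law of $I_T+\epsilon N_T$. Two applications of Taylor's formula give
\begin{align*}
\E[\Phi(\hat\imath)]&=\E[\Phi(\hat y)]-\epsilon\,\E[\Phi'(\hat y)\hat n_T]+O(\epsilon^2)\\
&=\E[\Phi(I_T)]+\epsilon\,\E[\Phi'(I_T)N_T]-\epsilon\,\E[\Phi'(\hat y)\hat n_T]+O(\epsilon^2).
\end{align*}
By Lemma \ref{lemma:leverage}, $\E[\Phi'(I_T)N_T]=2\E[\Phi''(I_T)\Lambda_T]$. It remains to show that $\E[\Phi'(\hat y)\hat n_T]\to0$.

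Fix $t_0\in(0,T)$. Lemma \ref{lemma:reversal} and the uniformity in Lemma \ref{lemma:beta} give
\[
\E[\Phi'(\hat y)(\hat n_T-\hat n_{t_0})]=O(\epsilon).
\]
Moreover $\E[\hat n_{t_0}^2]=4\E[I_{t_0}]$. Hence
\[
\limsup_{L\to\infty}\big|\E[\Phi'(\hat y)\hat n_T]\big|\le C\sqrt{\E[I_{t_0}]},
\]
with $C$ independent of $t_0$, and we let $t_0\to0$. The last two assertions follow from $\Lambda_T>0$, the choice $\Phi(x)=x^2$ and the equality of the means.
\end{proof}

\section{The Bergomi and SABR models}\label{sec:examples}

\subsection{Models with leverage}

Let $\xi$ be a positive H\"older continuous forward variance curve, and take
\[
f(t,x)=\log\xi(t)+x-\sigma_t^2/2,
\]
so that $\E[v_t]=\xi(t)$. Consider the following kernels.
\begin{itemize}
\item[i)] The \emph{rough Bergomi model} \cite{BFG16}: $d=1$ and $k(u)=\eta\sqrt{2h}\,u^{h-1/2}$, with $\eta>0$, Hurst index $h\in(0,1)$ and $\rho\in(-1,0)$.
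\item[ii)] The \emph{multi-factor Bergomi model} \cite{Ber16}: $k(u)=\sum_j\omega_je^{-\kappa_ju}e_j$, with $\omega_j>0$, $\kappa_j\ge0$ and unit vectors $e_j\in\RR^d$. We assume that $|\rho|<1$ and that the correlations $\rho\cdot e_j$ of the price with the factors are nonpositive and not all zero.
\item[iii)] The \emph{lognormal SABR model} \cite{HKLW02}: $d=1$, $k\equiv2\nu>0$ and $\xi(t)=v_0e^{\nu^2t}$, so that $v_t=v_0\exp(2\nu B_t-\nu^2t)$, with $\rho\in(-1,0)$.
\end{itemize}
The \emph{mixed} versions of these models have the same kernels and
\[
f(t,x)=\log\sum_{j=1}^n\xi_j(t)e^{\gamma_jx},
\]
with $\gamma_j>0$ and positive H\"older continuous $\xi_j$.

\begin{corollary}\label{cor:models}
In the models i), ii), iii) and in their mixed versions, \eqref{eq:main} holds for every $T>0$. Gatheral's conjecture fails in all of them at every maturity.
\end{corollary}

\begin{proof}
Condition A1) holds with exponent $h$ in i) and $1/2$ in ii) and iii). Condition A2) is immediate, after lowering the exponent if necessary. In the mixed case note that $\partial_x^nf$ is the $n$-th cumulant of a probability measure on $\{\gamma_j\}_j$. Condition A3) holds with $a=h+1/2$ in i) and $a=1$ in ii) and iii). We apply Theorem \ref{thm:main}.
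\end{proof}

\subsection{The threshold in the SABR model}

At zero correlation we use the following criterion of Lucic \cite[Theorem 3.1]{Luc26b}. Suppose that $v$ is independent of $W$, that $\E[I_T]<\infty$ and $I_t>0$ for $t>0$, and that $\lambda$ is positive and continuous on $(0,T]\times\RR$. If
\begin{equation}\label{eq:monotone}
i\mapsto\E[v_t\,|\,I_t=i]\quad\text{is nondecreasing}
\end{equation}
for almost every $t\in(0,T]$, then \eqref{eq:conj} holds.

\begin{lemma}\label{lemma:TP2}
Let $\mu\in\RR$, $t>0$, $X_s=B_s+\mu s$ and $\mathcal A_t=\int_0^te^{2X_s}ds$. Then $\E[e^{2X_t}\,|\,\mathcal A_t=i]$ is nondecreasing in $i$.
\end{lemma}

\begin{proof}
By Yor's formula \cite{Yor92}, see also \cite[Theorem 4.1]{MY05}, the pair $(X_t,\log\mathcal A_t)$ has the density
\begin{equation}\label{eq:Yor}
h_\mu(x,y)=\exp\Big\{\mu x-\frac{\mu^2t}2-\frac{e^{-y}}2-\frac{e^{2x-y}}2\Big\}\,\theta(e^{x-y}),
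\end{equation}
where $\theta=\theta(\cdot,t)$ is the Hartman--Watson function. It does not depend on $\mu$, and it is nonnegative, bounded and continuous on $(0,\infty)$.

We first check that $\tau\mapsto\theta(e^\tau)$ is log-concave. Take $\mu=0$ and, for $n\ge1$, set
\[
P_n(x)=\int_\RR e^{-n^2e^y/2}\,h_0(x,y)\,dy=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}\;\E\Big[\exp\Big\{-\frac{n^2}2\int_0^te^{2B^0_s+2sx/t}ds\Big\}\Big],
\]
where $B^0$ is a Brownian bridge from $0$ to $0$ on $[0,t]$. The integral in the exponent is jointly convex in $(B^0,x)$. Approximating it by Riemann sums and applying Pr\'ekopa's theorem on marginals \cite{Pre73}, we see that $P_n$ is log-concave. The substitution $y=s-\log n$ gives
\[
P_n(\tau-\log n)=\int_\RR\exp\Big\{-n\cosh s-\frac{e^{2\tau-s}}{2n}\Big\}\,\theta(e^{\tau-s})\,ds .
\]
After division by $\int_\RR e^{-n\cosh s}ds$, the right-hand side tends to $\theta(e^\tau)$ as $n\to\infty$. A pointwise limit of log-concave functions is log-concave.

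Thus \eqref{eq:Yor} is the product of a function of $x$, a function of $y$, a log-concave function of $2x-y$ and a log-concave function of $x-y$. Each factor is totally positive of order two, so
\[
h_\mu(x,y)\,h_\mu(x',y')\ge h_\mu(x,y')\,h_\mu(x',y),\qquad x<x',\ y<y' .
\]
Hence the conditional law of $X_t$ given $\log\mathcal A_t=y$ increases with $y$ in the likelihood ratio order, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:sabr}
Consider the lognormal SABR model with $v_0,\nu>0$ and $\rho\in(-1,0]$, and let $T>0$. Then \eqref{eq:conj} holds if and only if $\rho=0$.
\end{theorem}

\begin{proof}
For $\rho<0$ this is Corollary \ref{cor:models}. Let $\rho=0$. By Brownian scaling, $(v_t,I_t)$ has the law of $(v_0e^{2X_{\nu^2t}},\,v_0\nu^{-2}\mathcal A_{\nu^2t})$ with $\mu=-1/2$. So \eqref{eq:monotone} holds by Lemma \ref{lemma:TP2}. The remaining hypotheses of the criterion follow from Lemma \ref{lemma:regularity} and \eqref{eq:moments}, which do not use A3).
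\end{proof}

\begin{remark}
We do not know whether \eqref{eq:conj} holds at zero correlation in the rough Bergomi model, or in the Bergomi model with mean reversion. The leverage term $\Lambda_T$ then vanishes, and the proof of Lemma \ref{lemma:TP2} relies on the explicit density \eqref{eq:Yor}. Our proofs also exclude perfect correlation, since they use $\bar\rho>0$.
\end{remark}

\end{document}
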